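# Superfluorescence in Extended, Interacting Solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superfluorescence (SF) in semiconductors is usually explained by calculating a Hartree-Fock gain with a phenomenological dephasing time and assuming that quantum noise grows into a burst. Here we derive the burst from the many-body Hamiltonian. We consider a dense layer of arbitrarily large area, with short-range interactions of any strength, coupled to a continuum of photon modes without a Markov approximation. We prove that the linearized theory, built on the exact gain spectrum, remains accurate until a finite fraction of the electron-hole pairs has recombined. For $N$ lattice sites per square wavelength and an isotropic layer with in-plane gain, the delay time is $(\ln N+\frac12\ln\ln N+\text{const})/2\lambda$, independent of the area. In quasi-equilibrium, the luminescence spectrum determines both the growth rate $\lambda$ and the constant. The leading edge of the burst is a Gaussian random wave with Bessel correlations. For a single sheet with a narrow line at $\omega_x$ and superradiant rate $\Gamma$, the burst propagates along the sheet and $\lambda\simeq(\sqrt3/4)(\Gamma^2\omega_x)^{1/3}$.

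## I. Introduction

### A. Dicke Superradiance in Solids

In 1954, Dicke recognized that emitters sharing a radiation field do not decay independently [1]. An inverted medium with no initial polarization can order itself and release its energy in a delayed pulse, a process now called superfluorescence (SF).

Cong *et al.* [2] reviewed the evidence that such effects can dominate the dynamics of electrons in solids. An electron-hole ($e$-$h$) plasma in a quantum well (QW) emits delayed bursts along the QW plane, starting at the Fermi edge [3]. Cyclotron resonance decays at a superradiant rate $\Gamma_{\rm SR}$ proportional to the electron density [4].

### B. From Gain to Burst

The theory of SF in Ref. [2] has two ingredients. One is the requirement $\Omega_c>1/T_2$, where $\Omega_c$ is the cooperative frequency and $T_2$ is an assumed dephasing time. The other is a linear gain spectrum calculated in the Hartree-Fock approximation. Neither shows that a burst forms. The field must be amplified by a factor of order $\sqrt N$, over a time that diverges with $N$, while the carriers scatter and an unlimited number of photon modes compete.

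We control this whole amplification stage. We use no Hartree-Fock factorization, phenomenological $T_2$, Markov approximation, or permutation symmetry, and all error bounds are uniform in the sample area.

## II. Earlier Theories of Cooperative Emission

Arecchi and Courtens argued that retardation limits the size of the cooperating region [5]. Zheleznyakov, Belyanin, and coworkers treated SF in continuous media as an instability of polarization waves [6]. Glauber and Haake, and Polder *et al.*, described its initiation by linearized equations with Gaussian noise [7]. We adopt these physical ideas, which were developed without bounds on the neglected terms.

Rigorous results on the burst concern simpler systems. Malz *et al.* solved the large-$N$ limit of the permutation-symmetric Markovian model [8], and Bassler *et al.* recently obtained its decoherence thresholds from large-$N$ rate equations [9]. For extended Markovian ensembles, Mok *et al.* and Rusconi *et al.* determined how the maximal emission rate scales, leaving open whether the dynamics reaches it [10]. Interactions have been studied for moiré excitons and kinetically constrained spins [11].

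Lenk *et al.* and Román-Roche *et al.* expressed the linear response of a solid in a cavity through its bare susceptibility [12]. Our dispersion function has that form. Proofs of mean-field dynamics in cavities [13] apply at fixed times and do not reach the delay time.

The passage from linear to nonlinear instability is known for classical plasmas and fluids [14]. Gaussian patterns after a logarithmic delay are known for classical spinodal decomposition [15]. We know of no earlier proof of an SF burst in an extended, retarded, interacting quantum medium. Our limit is one of high density, and so differs from that of Ref. [10].

## III. Superfluorescence from Extended States in Solids

### A. Model and Assumptions

We set $\hbar=1$ and measure lengths in a fixed unit of the order of the wavelength. The layer is a square lattice with $N$ sites per unit area on a torus of side $L\ge(\ln N)^2$, where $\sqrt N$ and $L$ are integers. There is no upper limit on $L$.

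Each site carries a fixed finite number of fermion orbitals or spins, and all matter operators are even in the fermions. The on-site operator $p_x$, with $\|p_x\|\le1$, lowers the pair number $\hat N_p$ by one. The Hamiltonian is

$$
H=H_0+H_{\rm ph}+V,\qquad V=\sum_x(\alpha_xp_x^\dagger+\alpha_x^\dagger p_x),\tag{1}
$$

where $\alpha_r$ is the annihilation part of the field at position $r$, expressed as a Rabi frequency. We make three assumptions, uniformly in $N$ and $L$.

**(a) Carriers.** $H_0=\sum_Zh_Z$ is translation invariant and conserves $\hat N_p$. Its terms satisfy $\sum_{Z\ni x}\|h_Z\|e^{b\,{\rm diam}Z}\le C$ for some $b>0$, with distances in lattice steps. This allows exponentially screened Coulomb interactions of any strength.

**(b) Photons.** The free field obeys

$$
[\alpha_r(t),\alpha_{r'}^\dagger]=\frac1{NL^2}\sum_ke^{ik\cdot(r-r')}K_k(t),\qquad K_k(t)=\int e^{-i\omega t}\mathcal J_k(d\omega).\tag{2}
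$$

The spectral density $\mathcal J_k\ge0$ vanishes beyond fixed cutoffs in $k$ and $\omega$. The function $K_k(t)$ is smooth in $k$, with derivatives bounded polynomially in $t$. The factor $1/N$ keeps collective rates fixed as $N\to\infty$.

**(c) Initial state.** The field is in its vacuum. The matter state $\rho_0$ is translation invariant and commutes with $H_0$ and $\hat N_p$, so it has no polarization. Operators $A,B$ supported on sets $Z,Z'$ satisfy

$$
|\langle AB\rangle_0-\langle A\rangle_0\langle B\rangle_0|\le C|Z||Z'|\|A\|\|B\|e^{-b\,{\rm dist}(Z,Z')}.\tag{3}
$$

The luminescence spectrum $S$ and gain spectrum $G$ of the uncoupled solid exist as bulk limits,

$$
\sum_x\langle p_0^\dagger p_x(t)\rangle_0\to\int e^{-i\omega t}S(d\omega),\qquad
\sum_x\langle[p_0^\dagger,p_x(t)]\rangle_0\to\chi(t)=\int e^{-i\omega t}G(d\omega),\tag{4}
$$

with errors at most $N^{-c}$ times a polynomial in $t$, for some $c>0$.

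Equation (3) holds for the completely inverted state, for unique gapped ground states, and for Gibbs states of finite-range models above a size-independent temperature [16]. Since $S-G$ is the absorption spectrum, $G\le S$. For a quasi-equilibrium plasma, $\rho_0\propto e^{-(H_0-\mu\hat N_p)/k_BT}$, detailed balance gives

$$
G(d\omega)=\big[1-e^{(\omega-\mu)/k_BT}\big]S(d\omega).\tag{5}
$$

### B. SF Bursts: Threshold, Delay Time, and Fluctuations

Let a hat on a function denote its Laplace transform, and define

$$
D_k(s)=1-\hat K_k(s)\hat\chi(s),\qquad{\rm Re}\,s>0.\tag{6}
$$

Let $\lambda$ be the largest real part of a zero of $D_k$ over all $k\in\mathbb R^2$, with $\lambda=0$ if there is no zero.

For $\lambda>0$ we assume that the leading zero is simple. Precisely, for some $0<\gamma\le\lambda/10$, each $D_k$ has at most one zero $s_k$, counted with multiplicity, in ${\rm Re}\,s>\lambda-\gamma$. Put $\lambda_k={\rm Re}\,s_k$, $U=\{k:\lambda_k>\lambda-\gamma/2\}$, and

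$$
W_t(r)=\frac1N\int_U\frac{d^2k}{(2\pi)^2}\,w_k\,e^{2\lambda_kt+ik\cdot r},\qquad
w_k=\left|\frac{\hat K_k(s_k)}{D_k'(s_k)}\right|^2\int\frac{S(d\omega)}{|s_k+i\omega|^2}.\tag{7}
$$

Here $w_k>0$. Indeed, ${\rm Re}\,\hat K_k>0$ forces ${\rm Re}\,\hat\chi>0$ at a zero, so $G$ has a positive part and $S\ne0$.

The exact intensity is $I(t)=\langle\alpha_r^\dagger\alpha_r\rangle_t$. By Eq. (2), the number of photons per lattice site is at least $I(t)/\max_kK_k(0)$. An intensity independent of $N$ therefore means that a finite fraction of the pairs has recombined.

**Theorem.** *For large $N$ the following statements hold, with constants independent of $N$ and $L$.*

*(i) If $\lambda=0$, then for any $A,\eta>0$, $I(t)\le CN^{-1+\eta}$ for all $t\le A\ln N$.*

*(ii) Let $\lambda>0$, with a simple leading zero. For each $m$ there is $I_m>0$ such that, as long as $W_t(0)\le I_m$, we have $I(t)\le CW_t(0)$ and*

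$$
\langle\alpha_{r_1}^\dagger\cdots\alpha_{r_m}^\dagger\alpha_{r_1'}\cdots\alpha_{r_m'}\rangle_t
=\sum_{\pi}\prod_{i=1}^mW_t(r'_{\pi(i)}-r_i)+W_t(0)^m\big[O(W_t(0)^{3/8})+o(1)\big].\tag{8}
$$

*The sum is over permutations, the positions are fixed, and $o(1)$ vanishes as $N,t\to\infty$.*

*(iii) Suppose also that $\mathcal J_k$ depends only on $|k|$, and that $\lambda_k$ has a unique maximum at $|k|=k_0>0$ with radial curvature $\lambda''<0$. Then $W_t(r)/W_t(0)\to J_0(k_0|r|)$, where $J_0$ is the Bessel function. The intensity first reaches a small fixed level $I_*$ at the time*

$$
\tau_d=\frac1{2\lambda}\left[\ln N+\frac12\ln\ln N+\ln\frac{I_*\sqrt{2\pi|\lambda''|/\lambda}}{k_0w_{k_0}}\right]+O(I_*^{3/8})+o(1).\tag{9}
$$

The essential point is that $I_m$ does not shrink with $N$ or $L$. Equation (8) is the moment rule of a complex Gaussian field. In case (iii), the leading edge is thus a random superposition of waves traveling in all in-plane directions, of the kind introduced by Berry [17].

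Through Eq. (5), the material enters the explicit terms of Eq. (9) only by its luminescence spectrum, $T$, and $\mu$. We describe two applications before giving the proof in Section III E.

### C. Cooperative Frequency and the Fermi Edge

For a guided mode, $K_k(t)=\Omega_k^2e^{-i\omega_kt}$, and Eq. (6) vanishes when $s+i\omega_k=\Omega_k^2\hat\chi(s)$. Suppose $\Omega_k$ takes its maximum value $\Omega$ over a sufficiently wide range of $\omega_k$. With $s=\lambda-i\nu$, the imaginary part of the equation only selects $k$. The real part gives

$$
\lambda=\Omega^2\max_\nu g_\lambda(\nu),\qquad g_\lambda(\nu)=\int\frac{\lambda\,G(d\omega)}{\lambda^2+(\omega-\nu)^2}.\tag{10}
$$

Further Lorentzian smoothing cannot raise a maximum. The right side is therefore nonincreasing in $\lambda$, and a positive solution is unique.

Inserting a phenomenological Lorentzian line gives $\lambda(\lambda+1/T_2)=\Omega_c^2$, with $\Omega_c^2=\Omega^2\chi(0)$. The criterion of Ref. [2] thus marks the crossover from $\lambda\simeq\Omega_c^2T_2$ to $\lambda\simeq\Omega_c$, where growth outruns dephasing. The theorem covers both regimes.

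The burst frequency $\nu$ is the maximum of the *exact* gain after smoothing over the width $\lambda$. In quasi-equilibrium it lies below $\mu$. To see this, note that $G$ changes sign from positive to negative at $\mu$. Hence $g_\lambda(2\mu-\nu)>g_\lambda(\nu)$ for $\nu>\mu$, and $g_\lambda'(\mu)<0$.

This gives a precise form to the interpretation in Refs. [2,3]. A Coulomb peak at the Fermi edge starts the burst when it remains the highest peak after this smoothing.

### D. In-Plane SF from a Single Sheet

Now consider a sheet of circularly polarized in-plane dipoles in a uniform dielectric, with no waveguide. We set the speed of light in the medium to one. Summing over both polarizations gives

$$
K_k(t)=\frac{\Gamma}{\chi(0)}\int\frac{dk_z}{2\pi}\,\phi(\omega)\,\frac{1+k_z^2/\omega^2}{2}\,e^{-i\omega t},\qquad\omega=\sqrt{k^2+k_z^2}.\tag{11}
$$

Here $\chi(0)>0$, and $\phi\ge0$ is smooth and compactly supported in $(0,\infty)$, with $\phi(\omega_x)=1$ at the line center.

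In ordinary units, $\Gamma=2\pi\omega_xd^2\Delta n/\hbar cn_{\rm op}$, for dipole moment $d$, areal inversion $\Delta n$, and refractive index $n_{\rm op}$. This is the superradiant rate at normal incidence. With the cyclotron dipole moment $d^2=\hbar e^2/m^*\omega_c$, it becomes the $\Gamma_{\rm SR}$ of Refs. [2,4], with $1+n_{\rm GaAs}$ replaced by $2n_{\rm op}$.

Let $\Lambda=\frac12(\Gamma^2\omega_x)^{1/3}$. After $N\to\infty$, we let $\Gamma/\omega_x\to0$ for a narrow line, meaning $\int|\omega-\omega_x|\,|G|(d\omega)/\chi(0)=o(\Lambda)$. Narrow lines are compatible with strong interactions. For two parallel bands with a band-independent density interaction, $[H_0,\sum_xp_x]=-\omega_x\sum_xp_x$, and the line has zero width.

We claim that the hypotheses of parts (ii) and (iii) hold, with

$$
\lambda\simeq\frac{\sqrt3}4(\Gamma^2\omega_x)^{1/3},\qquad k_0=\omega_x+o(\Lambda),\qquad\nu-\omega_x\simeq\frac\Lambda2,\qquad\lambda''\simeq-\frac1{3\sqrt3\,\Lambda}.\tag{12}
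$$

To show this, put $s=-i\omega_x+\Lambda z$, $|k|=\omega_x+\Lambda y$, and $k_z=\sqrt{2\omega_x\Lambda}\,u$, and take ${\rm Re}\,z\ge1/4$. With $\nu=-{\rm Im}\,s$, Eq. (11) gives

$$
\chi(0)|\hat K_k(s)|\le C\Gamma+C\Lambda\int\frac{du}{1+|u^2-(\nu^2-k^2)/2\omega_x\Lambda|}.
$$

The integral is bounded, and it tends to zero as $|y|\to\infty$ at bounded $z$. Also, $\hat\chi=\chi(0)[1+o(1)]/\Lambda z$ uniformly. All zeros therefore have bounded $z$ and $y$. On bounded sets, dominated convergence gives

$$
D_k(s)\to1-\frac1{\pi z}\int\frac{du}{z+i(y+u^2)}=1-\frac1{z\sqrt{iz-y}},\tag{13}
$$

together with all derivatives. The square root lies in the first quadrant.

A zero of the limit has the form $z=\varrho e^{-i\vartheta}$ with $0<\vartheta<\pi/2$. The imaginary and real parts of $iz-y=z^{-2}$ give

$$
\varrho^3=2\sin\vartheta,\qquad y=\varrho^4-\varrho^{-2},\qquad({\rm Re}\,z)^2=\varrho^2-\varrho^8/4.
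$$

Since $y$ increases with $\varrho$, there is at most one zero for each $y$. It is simple because $3iz\ne2y$. Its real part has a unique maximum at $\varrho=1$, where $y=0$, $z=e^{-i\pi/6}$, and $d^2{\rm Re}\,z/dy^2=-\sqrt3/9$. Hurwitz's theorem and the implicit function theorem transfer these properties to $D_k$, which proves the claim.

The fastest modes lie on the light line, so the burst travels along the sheet even without a waveguide. For $\omega_x/\Gamma=10^6$, Eq. (12) gives $\lambda\approx43\,\Gamma$. The power $\Gamma^{2/3}$ is familiar from superradiance at a photonic band edge and from the radiative widths of QW polaritons [18]. The theorem shows that it governs the macroscopic burst of the interacting sheet.

### E. Theory of SF from an Interacting Layer

We bound products of fluctuation operators by combining two estimates. One has the correct growth rate but involves longer products. The other is closed but useful only over a bounded time.

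For $\lambda>0$, define the amplitude scale $\varepsilon(t)=[W_t(0)/NW_0(0)]^{1/2}$. In case (i), let $\lambda$ instead denote an arbitrary positive number, and put $\varepsilon(t)=N^{-1/2}e^{\lambda t}$. In both cases,

$$
\varepsilon(0)=N^{-1/2},\qquad0.9\lambda\le\frac{d\ln\varepsilon}{dt}\le\lambda.\tag{14}
$$

We consider only times with $\varepsilon\le1$, so $t\le C\ln N$.

Let $\Psi_t$ be a purification of the exact state. The total number of pairs and photons is conserved and bounded, so all operator products below are well defined on $\Psi_t$.

#### 1. Local Observables

Let $\mathcal T_t$ be the Heisenberg evolution under $H_0+H_{\rm ph}$. A *generator of radius $\ell$* is either of the following:

- a field operator $\mathcal T_u\alpha_r$ with $0\le u\le\ell$, or its adjoint;
- a centered average $B-\langle B\rangle_0$, where $B=N^{-1}\sum_xO_x$, the sum runs over one unit square, $\|O_x\|\le1$, and $O_x$ is supported within $\ell$ steps of $x$.

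For a sum or integral of generators, $X=\sum_ic_iY_i$, define

$$
\|X\|_\sigma=\inf\sum_i|c_i|(1+\ell_i)^{q_0}e^{\sigma\ell_i},\qquad\|X\|_{\rm rms}^2=\langle X^\dagger X+XX^\dagger\rangle_0.
$$

The infimum is over all representations, and $q_0\ge2$ is fixed below. Equations (2) and (3) give $\|X\|_{\rm rms}\le CN^{-1/2}\|X\|_0$.

We use the Lieb-Robinson bound in the following form, valid under assumption (a) [19]. There are $v\ge1$ and $b'>0$ such that $\mathcal T_tO_x$ is a sum over $j\ge0$ of operators of radius $\ell+vt+j$ and norm at most $C(1+\ell)^2e^{-b'j}$.

Fix $0<\sigma_0\le\min(1,b'/2,\lambda/4v)$. Powers of $1+\ell$ can be absorbed into $e^{\delta\ell}$ at the cost of a power of $1/\delta$. Thus, for $0\le\sigma<\sigma+\delta\le\sigma_0$ and a fixed exponent $q_1\ge2$,

$$
\|\mathcal T_tX\|_\sigma\le C\delta^{-q_1}e^{\lambda t/2}\|X\|_{\sigma+\delta}.\tag{15}
$$

For a generator of radius zero, the bound is simply $Ce^{\lambda t/2}$.

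The coupling has the structure

$$
i[V,X]=\sum_ic_iY_iB_i,\qquad\sum_i|c_i|e^{\sigma\ell_i}\le C\|X\|_\sigma,\tag{16}
$$

where each $Y_i$ is a generator of radius zero. There are two cases.

*Field part.* Here $B_i=1$, $\ell_i=0$, and $Y_i$ is a weighted average of the $p_x$ or their adjoints. The coefficients come from the kernel (2). Its suprema over unit squares sum to at most $C(1+\ell)^{q_0}$ by assumption (b), if $q_0$ is chosen large enough.

*Matter part.* Here $Y_i$ is $\alpha_r$ or $\alpha_r^\dagger$, and $B_i$ is an uncentered average of unchanged radius $\ell_i$. Because of the cutoff in $k$, we can write $\alpha_y=\int f(y-r)\alpha_r\,d^2r$ with $f$ rapidly decreasing. Only $O((1+\ell)^2)$ displacements $y-x$ give a nonzero commutator of $p_y$ or $p_y^\dagger$ with $O_x$. Each displacement contributes a bounded total coefficient.

We now split

$$
i[H,X]=\mathcal LX+\mathcal QX.
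$$

The quadratic part $\mathcal QX$ is Eq. (16) with every $B_i$ replaced by $B_i-\langle B_i\rangle_0$. The linear part $\mathcal L$ is the generator of $\mathcal T_t$ plus a term $\mathcal L_1$, in which $B_i$ is replaced by $\langle B_i\rangle_0$. By the construction above,

$$
\mathcal QX=\sum_ic_iY_iY_i',\qquad\sum_i|c_i|\|Y_i\|_\sigma\|Y_i'\|_\sigma\le C\delta^{-q_1}\|X\|_{\sigma+\delta}.\tag{17}
$$

#### 2. Linear Amplification

We next establish

$$
\|e^{t\mathcal L}X\|_\sigma\le C\delta^{-q_1}e^{1.1\lambda t}\|X\|_{\sigma+\delta},\qquad
\|e^{t\mathcal L}X\|_{\rm rms}\le C\delta^{-q_1}\varepsilon(t)\|X\|_\delta.\tag{18}
$$

Define $\alpha_k=L^{-1}\int e^{-ik\cdot r}\alpha_r\,d^2r$ and $p_k=(NL)^{-1}\sum_xe^{-ik\cdot x}p_x$. Apply the identity

$$
e^{t\mathcal L}=\mathcal T_t+\int_0^te^{u\mathcal L}\mathcal L_1\mathcal T_{t-u}\,du\tag{19}
$$

to both and eliminate the polarization. For $A_k(t)=e^{t\mathcal L}\alpha_k$, this gives

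$$
A_k=\zeta_k+K_k*\chi_k^N*A_k,\qquad\zeta_k=\mathcal T\alpha_k-iK_k*\mathcal Tp_k.
$$

The star denotes convolution in time, and $\chi_k^N(t)=\sum_xe^{-ik\cdot x}\langle[p_0^\dagger,p_x(t)]\rangle_0$, with $x$ the shortest displacement on the torus.

A lattice step has length $N^{-1/2}$. By the Lieb-Robinson bound and Eq. (3), inserting $e^{-ik\cdot x}$ changes either sum in Eq. (4) by at most $N^{-1/2}$ times a polynomial in $t$. The $k$-derivatives of $\chi_k^N$ are polynomially bounded as well.

The solution is $A_k=\zeta_k+R_k*\zeta_k$, where $\hat R_k=\hat K_k\hat\chi_k^N/(1-\hat K_k\hat\chi_k^N)$. The denominator converges uniformly to $D_k$ on every half-plane ${\rm Re}\,s\ge{\rm const}>0$, and it tends to one at infinity. It is therefore bounded away from zero for ${\rm Re}\,s\ge1.1\lambda$.

Each term in a $k$-derivative of $\hat R_k$ contains two factors that are square integrable along vertical lines. Laplace inversion thus bounds $R_k(t)$ and each of its $k$-derivatives by $Ce^{1.1\lambda t}$. Since $R_k$ has compact support in $k$, its periodized spatial kernel has $L^1$ norm at most $Ce^{1.1\lambda t}$, for every $L$.

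Together with $\|\zeta_r(t)\|_\sigma\le Ce^{\lambda t/2}$, this proves the first bound in Eq. (18) for $X=\alpha_r$. In case (i), the contour can be placed at ${\rm Re}\,s=\lambda$, which proves the second bound too.

In case (ii), move the contour to ${\rm Re}\,s=\lambda-3\gamma/4$ for $k\in U$, and to $\lambda-\gamma/4$ otherwise. By compactness, the denominator stays bounded away from zero on these lines. The only pole crossed lies within $O(N^{-c}+N^{-1/2})$ of $s_k$, a shift that is negligible for $t\le C\ln N$. Hence, up to a relative error that vanishes as $N\to\infty$,

$$
A_k(t)=1_U(k)\,\frac{\hat\zeta_k(s_k)}{D_k'(s_k)}\,e^{s_kt}+O_{\rm rms}\big(N^{-1/2}e^{(\lambda-\gamma/4)t}\big).
$$

The remainder is negligible at large $t$, since $t^{-1}\ln[\sqrt N\varepsilon(t)]\to\lambda$. For the same reason, we may smooth the boundary of $U$.

Different $k$ are uncorrelated, and replacing their sum by an integral costs a relative error $O((1+t)/L)=o(1)$. The vacuum part of $\zeta_k$ drops out of normally ordered averages. We obtain $\|e^{t\mathcal L}\alpha_r\|_{\rm rms}\le C\varepsilon(t)$ and

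$$
\langle(e^{t\mathcal L}\alpha_r)^\dagger\,e^{t\mathcal L}\alpha_{r'}\rangle_0=W_t(r'-r)+o(W_t(0)).\tag{20}
$$

It remains to extend Eq. (18) to general $X$. For a matter operator, $\mathcal L_1\mathcal T_{t-u}X$ is a combination of the $\alpha_r$ and $\alpha_r^\dagger$ with total coefficient at most $C\delta^{-q_1}e^{\lambda(t-u)/2}\|X\|_\delta$. Equations (14) and (19) then give both bounds. For a field operator, it is a combination of matter generators of radius zero, and we apply Eq. (19) once more.

#### 3. Initial Fluctuations

We expand initial moments in cumulants $\kappa_j$, keeping the operator order within each block. First cumulants of generators vanish. Cumulants of order $j\ge3$ vanish if they contain a field operator.

Consider $j$ matter operators of norm at most one and radius at most $\ell$, whose centers form a set of diameter $\Delta$. The centers split into two groups at least $\Delta/j$ apart. The cumulant would vanish if the state factorized between these groups. It is a polynomial in moments whose coefficients have absolute sum at most $j^j$. Equation (3) therefore bounds it by

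$$
j^j\min\{1,\;Cj^3(1+\ell)^4e^{-b(\Delta/j-2\ell)}\}.
$$

With one center fixed, at most $(2\Delta+1)^{2(j-1)}$ configurations have diameter at most $\Delta$. The sum over the other centers is thus at most $j^j[Cj(j+\ell)]^{2j}$. Using $(j+\ell)^{2j}\le(Cj/\sigma)^{2j}e^{\sigma\ell}$ and multilinearity, we find for $j\ge3$

$$
|\kappa_j(X_1,\dots,X_j)|\le N^{1-j}\Big(\frac{Cj^5}{\sigma^2}\Big)^j\prod_i\|X_i\|_\sigma
\le N^{-1/8}\Big(\frac{Cj^5}{\sigma^2}\Big)^j\prod_i\varepsilon(0)^{5/4}\|X_i\|_\sigma.\tag{21}
$$

Second cumulants are bounded by the product of the rms norms.

#### 4. Control of the Nonlinear Terms

Fix $n\in\{2,4,8,\dots\}$. For $1\le m\le2n$, put $\sigma_m=(0.9-0.15\,m/n)\sigma_0/n$ and define

$$
|X|_{t,m}=\max\Big\{\|e^{t\mathcal L}X\|_{\rm rms},\ \sup_{0\le u\le t}\varepsilon(u)^{5/4}\|e^{(t-u)\mathcal L}X\|_{\sigma_m}\Big\}.
$$

This norm absorbs the linear evolution exactly: $|e^{(t-u)\mathcal L}X|_{u,m}\le|X|_{t,m}$. It is nonincreasing in $m$. Since $\frac54\times0.9>1.1$, Eqs. (14) and (18) give

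$$
\varepsilon(t)^{5/4}\|X\|_{\sigma_m}\le|X|_{t,m}\le C\delta^{-q_1}\varepsilon(t)\|X\|_{\sigma_m+\delta}.\tag{22}
$$

The quantities to be bounded are

$$
M_m(t)=\sup_{X_1,\dots,X_m}\frac{\|X_1\cdots X_m\Psi_t\|}{\prod_i|X_i|_{t,m}}.
$$

*The hierarchy.* Set $X_i(u)=e^{(t-u)\mathcal L}X_i$. The product rule gives the exact identity

$$
\frac d{du}\Big[e^{iHu}X_1(u)\cdots X_m(u)\Psi_u\Big]=e^{iHu}\sum_iX_1(u)\cdots\mathcal QX_i(u)\cdots X_m(u)\Psi_u.\tag{23}
$$

The gap $\sigma_m-\sigma_{m+1}$ is of order $n^{-2}$. We use half of it in Eq. (17) and half in Eq. (22). The two factors in $\mathcal QX_i(u)$ then have total weight, in the norm $|\cdot|_{u,m+1}$, at most a fixed power of $n$ times

$$
\varepsilon(u)^2\|X_i(u)\|_{\sigma_m}\le\varepsilon(u)^{3/4}|X_i|_{t,m}.
$$

At $u=0$, the squared norm of a product is a sum over at most $(4n)^{2m}$ partitions, each bounded by Section III E 3.

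Let $t_n$ be the time at which $\varepsilon$ reaches $\varepsilon_n=\varepsilon_*n^{-q}$, with $t_n=0$ if $\varepsilon(0)\ge\varepsilon_n$. The constants $q$ and $\varepsilon_*\le1$ will be chosen last. Write $\bar M_m=\sup_{t\le t_n}M_m(t)$. Integrating Eq. (23), we obtain

$$
M_m(0)\le n^{am},\qquad\bar M_m\le n^{am}+n^a\varepsilon_n^{3/4}\bar M_{m+1}\quad(m<2n).\tag{24}
$$

The exponent $a$ is independent of $n$, $q$, and $\varepsilon_*$. Constants have been absorbed into it using $n\ge2$.

We claim that, for every $n$,

$$
\bar M_m\le2n^{am}\qquad(m\le n).\tag{25}
$$

By Eq. (22), this implies, for a fixed $a'\ge a$ that we may enlarge,

$$
\|X_1\cdots X_m\Psi_t\|\le[n^{a'}\varepsilon(t)]^m\prod_i\|X_i\|_{\sigma_0/n}\qquad(m\le n,\ t\le t_n).\tag{26}
$$

The proof is by *downward* induction on $n$ at fixed $N$. For sufficiently large $n$, $t_n=0$, and Eq. (25) follows from Eq. (24). Now suppose that $t_n>0$ and that the claim holds at level $2n$. The norms of level $2n$ are no larger than those of level $n$, so $M_{2n}(t)\le2(2n)^{2an}$ for $t\le t_{2n}$. The remaining interval $[t_{2n},t_n]$ has length at most $q\ln2/(0.9\lambda)$, independent of $n$ and $\varepsilon_*$.

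*Crossing the remaining interval.* Below, $C_q$ denotes constants that may depend on $q$ but not on $n$ or $\varepsilon_*$. Put $\sigma=\sigma_0/2n$, $h=(2n)^{a'}\varepsilon(t_{2n})$, and

$$
[X]_t=\sup_{0\le u\le t-t_{2n}}\|\mathcal T_uX\|_\sigma,\qquad F_m(t)=\sup\frac{\|X_1\cdots X_m\Psi_t\|}{\prod_i[X_i]_t}.
$$

Then $[\mathcal T_{t-u}X]_u\le[X]_t$, and $[Y]_t\le C_q$ for generators of radius zero. Equation (26) at level $2n$ gives $F_m(t_{2n})\le h^m$ for $m\le2n$.

We use Eq. (23) with $e^{(t-u)\mathcal L}$ replaced by $\mathcal T_{t-u}$, and $\mathcal Q$ replaced by $i[V,\cdot\,]$. By Eq. (16), one factor becomes $YB=BY$ with $\|B\|\le1$. We move $B$ to the far left, where it can be bounded by its norm. This produces one term for each subset of the factors that $B$ passes, with those factors absorbed into a nested commutator standing on the left.

Consider a nested commutator of $B$ with $j\ge1$ matter generators, and let $\ell_{\rm tot}$ be the sum of all $j+1$ radii. At each step only $O((1+\ell_{\rm tot})^2)$ sites contribute, each with weight $1/N$. The norm is therefore at most

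$$
\big[C(1+\ell_{\rm tot})^2/N\big]^j\le\big(Cj^2/\sigma^2N\big)^je^{\sigma\ell_{\rm tot}}.
$$

Field generators commute with $B$, and there are at most $(2n)^j$ subsets of size $j$. Hence

$$
F_m(t)\le h^m+C_q\,m\int_{t_{2n}}^t\sum_{j=0}^{m-1}\Big(\frac{Cn^5}N\Big)^jF_{m-j}(u)\,du.
$$

This system is closed. Since $\varepsilon\ge N^{-1/2}$, a large enough $a'$, independent of $q$, ensures $Cn^5/N\le h/2$. Grönwall's inequality for $\max_{m\le2n}F_m/h^m$ then gives $F_{2n}(t)\le(C_qh)^{2n}$.

Equations (15) and (22) give $[X]_t\le C_qn^{q_1}\varepsilon(t)^{-5/4}|X|_{t,2n}$. On this interval, $\varepsilon(t)\ge2^{-q}\varepsilon_n$. Including the earlier times $t\le t_{2n}$, we conclude that

$$
\bar M_{2n}\le\big[C_q\,n^{a'+q_1}\varepsilon_n^{-1/4}\big]^{2n}.\tag{27}
$$

*Closing the induction.* Choose $q=4(a+2a'+2q_1)$, so that $n^{2a}\varepsilon_n^{3/4}\le\varepsilon_*^{3/4}$. For $m\le n$, iterating Eq. (24) up to $2n$ takes at least $n$ steps. These steps supply a factor $\varepsilon_n^{3n/4}$, whereas Eq. (27) costs only $\varepsilon_n^{-n/2}$. Thus

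$$
\bar M_m\le\frac{n^{am}}{1-\varepsilon_*^{3/4}}+\big(C_q^2\varepsilon_*^{1/4}\big)^n.
$$

Take $\varepsilon_*$ so small that $\varepsilon_*^{3/4}\le1/3$ and $C_q^2\varepsilon_*^{1/4}\le1/2$. This choice is independent of $n$, $N$, and $L$, and it proves Eq. (25).

#### 5. Intensity and Delay Time

Equation (26) with $n=2$ and $m=1$ gives $I(t)\le C\varepsilon(t)^2$ for $t\le t_2$. In case (i), $\lambda$ was arbitrary. Taking $2\lambda A<\min(\eta,1)$ proves part (i).

For part (ii), fix $n\ge2m+1$, and choose $I_m$ so that $W_t(0)\le I_m$ implies $t\le t_n$. Apply Eq. (23) to the $2m$ field operators and take the scalar product with $\Psi_0$. By Eq. (25), the exact and linearized correlation functions differ by at most

$$
C\varepsilon(t)^{2m}\int_0^t\varepsilon(u)^{3/4}du\le C\varepsilon(t)^{2m+3/4}.
$$

By Eq. (21), the linearized function equals its sum over pairings up to $CN^{-1/8}\varepsilon(t)^{2m}$. The initial state commutes with the excitation number, so only pairings of a creation operator with an annihilation operator survive. These are given by Eq. (20). Since $\varepsilon(t)^2$ is a fixed multiple of $W_t(0)$, Eq. (8) follows.

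For part (iii), Laplace's method in the radial variable gives

$$
W_t(r)=\frac{k_0w_{k_0}\,e^{2\lambda t}}{2N\sqrt{\pi|\lambda''|t}}\,\big[J_0(k_0|r|)+o(1)\big].
$$

Because $I\le CW_t(0)$, the level $I_*$ cannot be reached at bounded times. Equation (8) with $m=1$ shows that it is reached, and that at the first crossing $W_t(0)=I_*[1+O(I_*^{3/8})+o(1)]$. Solving for $t$ gives Eq. (9). ∎

## IV. Summary

We have proved that an extended, interacting layer develops a macroscopic burst when the dispersion function built from its exact gain has a simple leading zero in the right half-plane. If there is no zero, no burst occurs on logarithmic time scales. The proof includes retardation and a continuum of modes, and it is uniform in the sample area. It yields the delay time, including its constant term, and all equal-time normally ordered field correlations on the leading edge. For a single sheet, it connects the two phenomena emphasized in Ref. [2]: the superradiant rate $\Gamma$ at normal incidence sets an in-plane SF rate proportional to $\Gamma^{2/3}\omega_x^{1/3}$.

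The result is asymptotic in the density and uses the rotating-wave coupling and screened interactions. For a cold degenerate plasma, the clustering property (3) remains an assumption. The theorem follows the burst up to a small macroscopic intensity. It does not describe the peak, the ringing, or later bursts from lower Landau levels.

## References

1. R. H. Dicke, Phys. Rev. **93**, 99 (1954).
2. K. Cong, Q. Zhang, Y. Wang, G. T. Noe II, A. Belyanin, and J. Kono, "Dicke Superradiance in Solids," arXiv:1602.04374.
3. G. T. Noe II *et al.*, Nat. Phys. **8**, 219 (2012); J.-H. Kim *et al.*, Sci. Rep. **3**, 3283 (2013).
4. Q. Zhang *et al.*, Phys. Rev. Lett. **113**, 047601 (2014).
5. F. T. Arecchi and E. Courtens, Phys. Rev. A **2**, 1730 (1970).
6. V. V. Zheleznyakov, V. V. Kocharovsky, and Vl. V. Kocharovsky, Sov. Phys. Usp. **32**, 835 (1989); A. A. Belyanin, V. V. Kocharovsky, and Vl. V. Kocharovsky, Solid State Commun. **80**, 243 (1991).
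7. R. Glauber and F. Haake, Phys. Lett. A **68**, 29 (1978); D. Polder, M. F. H. Schuurmans, and Q. H. F. Vrehen, Phys. Rev. A **19**, 1192 (1979).
8. D. Malz, R. Trivedi, and J. I. Cirac, arXiv:2202.05197.
9. N. S. Bassler, J. Lyne, and J. Cuerda, arXiv:2607.28034.
10. W.-K. Mok *et al.*, arXiv:2406.00722; C. C. Rusconi *et al.*, arXiv:2604.24680.
11. J. Kumlin, A. Srivastava, and T. Pohl, arXiv:2410.08891; L. Winter, J. Kumlin, T. Pohl, and A. Nunnenkamp, arXiv:2605.16131.
12. K. Lenk *et al.*, arXiv:2205.05559; J. Román-Roche, Á. Gómez-León, F. Luis, and D. Zueco, arXiv:2406.11971.
13. T. Mori, arXiv:1212.6726; F. Carollo and I. Lesanovsky, arXiv:2403.17163.
14. Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. **48**, 861 (1995); E. Grenier, *ibid.* **53**, 1067 (2000).
15. A. De Masi, E. Orlandi, E. Presutti, and L. Triolo, Nonlinearity **9**, 53 (1996).
16. M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); M. Kliesch *et al.*, Phys. Rev. X **4**, 031019 (2014).
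17. M. V. Berry, J. Phys. A **10**, 2083 (1977).
18. S. John and T. Quang, Phys. Rev. Lett. **74**, 3419 (1995); C. Creatore and A. L. Ivanov, Phys. Rev. B **77**, 075324 (2008).
19. B. Nachtergaele, R. Sims, and A. Young, arXiv:1705.08553 (fermions) and arXiv:1810.02428 (spins).
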